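\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\pg}{PG}
\DeclareMathOperator{\mg}{M}
\DeclareMathOperator{\s}{S}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\sm}{\setminus}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\begin{document}

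\title{$2$-Neighbour-transitive codes in Kneser graphs with minimum distance at least two\thanks{{\bf Key words:} neighbour-transitive code, completely transitive code, odd graph, intersecting family. {\bf 2020 Mathematics subject classification:} 05E18, 20B25.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code in a graph is \emph{$2$-neighbour-transitive} if the vertices at distance $0$, $1$ and $2$ from it form three orbits of its automorphism group. We classify the $2$-neighbour-transitive codes with minimum distance $\delta\geq2$ in the Kneser graphs $K(n,k)$. There are five infinite families and six sporadic codes. This extends a theorem of Crnkovi\'c, Hawtin, Mostarac and \v Svob, which assumes $\delta\geq5$, and adds two codes that are missing from that theorem. We also determine all completely transitive codes with $\delta\geq 2$ in Kneser graphs. Finally, we show that if $n\geq2k+2$ then no neighbour-transitive code with $\delta\geq2$ has an automorphism group that is transitive on the underlying set. This settles a problem of the same authors for all Kneser graphs other than the odd graphs.
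\end{abstract}

\section{Introduction}

A \emph{code} in a finite connected graph $\varGamma$ is a set $C$ of at least two vertices, called \emph{codewords}. Its \emph{minimum distance} $\delta$ is the least distance between two of them. We write $C_i$ for the set of vertices whose distance to the nearest codeword is $i$, and the largest $i$ with $C_i\neq\emptyset$ is the \emph{covering radius} $\rho$. The automorphisms of $\varGamma$ that preserve $C$ form the group $\Aut(C)$.

\begin{definition}
Let $1\leq s\leq\rho$. The code $C$ is \emph{$s$-neighbour-transitive} if $C_0,\ldots,C_s$ are orbits of $\Aut(C)$. When $s=1$ we say \emph{neighbour-transitive}, and when $s=\rho$ we say \emph{completely transitive}.
\end{definition}

Codes in graphs go back to Biggs \cite{Biggs} and Delsarte \cite{Delsarte}, and the survey \cite{HP} describes what is known about these symmetry conditions. For Johnson graphs the basic results are due to Liebler and Praeger \cite{LP} and Neunh\"offer and Praeger \cite{NP}. This paper is about the Kneser graph $K(n,k)$, where $k\geq2$ and $n\geq2k+1$. Its vertices are the $k$-subsets of an $n$-set $\Omega$, its edges join disjoint subsets, and its automorphism group is $\Sym(\Omega)$. When $n=2k+1$ it is called an \emph{odd graph}.

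Crnkovi\'c, Hawtin, Mostarac and \v Svob \cite[Theorem 1.2]{CHMS} treated the $2$-neighbour-transitive codes in $K(n,k)$ with $\delta\geq5$; see also \cite[Section 5.6]{HP}. Under that assumption the stabiliser of a codeword is transitive on the vertices at distance $2$ from it, so the results of \cite{LP,NP} apply. For smaller $\delta$ this reduction is not available. Our main result assumes only that $\delta\geq2$, which says that $C$ is an intersecting family.

\begin{theorem}\label{main}
A code $C$ in $K(n,k)$ with minimum distance $\delta\geq2$ is $2$-neighbour-transitive if and only if, up to a permutation of $\Omega$, it appears in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rlp{6.1cm}cl}
\hline
 & $(n,k)$ & Codewords & $\delta$ & $\Aut(C)$\\
\hline
1 & $n\geq2k+2$, $k\geq3$ & all $k$-sets containing a fixed $2$-set & 2 & $\s_2\times\s_{n-2}$\\
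2 & $n=2k+1$ & all $k$-sets containing a fixed $j$-set, where $2\leq j<k$ & 2 & $\s_j\times\s_{n-j}$\\
\hline
3 & $n=2k+1$, $k$ odd & $V$ is split into two $k$-sets, and $X$ has $(k-1)/2$ points in each & 2 & $\s_k\wr\s_2$\\
4 & $n=2k+1$, $k$ odd & $V$ is split into $k$ pairs, and $X$ is a union of $(k-1)/2$ of them & 3 & $\s_2\wr\s_k$\\
5 & $(11,5)$ & $V=\pg_1(9)$, and $X$ is a subline over $\F_3$ & 3 & $\PGaL_2(9)$\\
6 & $(17,8)$ & $V=\F_2^4$, and $X$ is a $7$-set containing the sum of its elements & 2 & $\AGL_4(2)$\\
\hline
7 & $(2^d-1,2^{d-1}-1)$ & the hyperplanes of $\pg_{d-1}(2)$, $d\geq4$ & $k$ & $\PGL_d(2)$\\
8 & $(11,5)$ & the blocks of the $2$-$(11,5,2)$ biplane & 5 & $\PSL_2(11)$\\
9 & $(11,5)$ & the $55$ vertices at distance $3$ from the code in line 8 & 3 & $\PSL_2(11)$\\
10 & $(23,11)$ & the $1288$ sets $S\sm\{\omega\}$, with $S$ a dodecad containing $\omega$ & 7 & $\mg_{23}$\\
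11 & $(23,11)$ & the $17710$ sets $S\sm\{\omega\}$, with $S\ni\omega$ a union of three tetrads of a sextet & 3 & $\mg_{23}$\\
\hline
\end{tabular}
\caption{In lines 3--6, $\Omega=\{u\}\cup V$ and the codewords are the sets $\{u\}\cup X$. In lines 10 and 11, $\Omega\cup\{\omega\}$ is the coordinate set of the extended binary Golay code.}\label{tab}
\end{table}

In particular, the codes with $\delta\geq4$ are those in lines 7, 8 and 10. Line 8, and line 7 with $d=4$, are absent from \cite[Theorem 1.2]{CHMS}, whose proof assigns them minimum distances $1$ and $3$. However, two blocks of the biplane share two points and two planes of $\pg_3(2)$ share three, so by \eqref{dist} below the correct values are $5$ and $7$.

Many of the underlying set systems are familiar from Johnson graphs. For those in lines 1--5 and 7 see \cite{LP,Martin}. Those in lines 8 and 10, and the $12$-sets used in line 11, appear in \cite[Table 1]{NP}.

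Our proof allows $C_2$ to be empty, and so it also gives the following classification.

\begin{theorem}\label{CT}
The completely transitive codes with $\delta\geq2$ in Kneser graphs are:
\begin{enumerate}[{\rm (1)}]
\item the set of all $k$-sets containing a fixed point;
\item the Fano plane in $K(7,3)$ and the Witt design $S(4,5,11)$ in $K(11,5)$;
\item the codes in lines $1$--$5$, $8$ and $9$ of Table~\ref{tab}.
\end{enumerate}
\end{theorem}

Now let $C$ be only neighbour-transitive. By \cite[Theorem 1.4]{CHMS}, if $n\geq2k+2$, $\delta\geq3$ and $\Aut(C)$ is transitive on $\Omega$, then $\Aut(C)$ is $2$-homogeneous. Problem 1.5 of that paper asks for the neighbour-transitive codes with $\delta\geq 3$ and a $2$-homogeneous group. Outside the odd graphs there are none.

\begin{theorem}\label{nonodd}
Let $C$ be a neighbour-transitive code with $\delta\geq2$ in $K(n,k)$, where $n\geq2k+2$. Then $\Aut(C)$ is intransitive on $\Omega$, and some point lies in every codeword.
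\end{theorem}

The proofs rely on the classification of the finite $2$-transitive groups, but not on computer calculations. The case $\delta=1$ is not treated here, and it has further examples. Suppose that a code in the Johnson graph $J(2k,k)$ is closed under complementation and is strongly incidence-transitive in the sense of \cite{LP}. Adjoining a point that lies in no codeword turns it into a $2$-neighbour-transitive code in $K(2k+1,k)$ with $\delta=1$.

\begin{problem}
Determine the $2$-neighbour-transitive codes with $\delta=1$ in Kneser graphs.
\end{problem}

Section~\ref{prelim} collects the results that we quote. We then follow the division used in \cite{CHMS,LP}. Section~\ref{intrans} reduces the problem to a transitive action on all, or all but one, of the points. Sections~\ref{imprim} and~\ref{prim} deal with odd graphs, according as this action is imprimitive or primitive. Section~\ref{trans} proves Theorem~\ref{nonodd} and deduces Theorems~\ref{main} and~\ref{CT}.

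\section{Preliminaries}\label{prelim}

We abbreviate $S\cup\{z\}$ and $S\sm\{z\}$ to $S\cup z$ and $S\sm z$. Given a permutation group $G$, the \emph{images} of a set $S$ are the members of its orbit $S^G$, two sets in the same orbit are \emph{equivalent}, and $G_S$ is the setwise stabiliser. A family of sets of equal size is an \emph{$i$-design} if all $i$-sets of points lie in equally many members. In a multiset, exponents denote multiplicities.

Kneser graphs are connected and not bipartite. In an odd graph,
\begin{equation}\label{dist}
d(\alpha,\beta)=\min\{2(k-i),\,2i+1\},\qquad\text{where } i=|\alpha\cap\beta|.
\end{equation}
We say that the orbits of a group on vertices \emph{form a path} if they can be ordered so that every edge lies within an orbit or joins consecutive orbits. The two end orbits are then completely transitive codes, and the path gives the sets $C_i$. Conversely, if $C$ is completely transitive then the orbits of $\Aut(C)$ form a path.

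We use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{LovBook}: if a family of $m$-sets has $\binom xm$ members, with $x\geq m$ real, then at least $\binom xi$ sets of size $i\leq m$ lie in some member.

\begin{lemma}\label{count}
Let $G$ be a permutation group and let $Y$ be an $m$-set all of whose $(m-t)$-subsets are equivalent. Let $W$ be one of these subsets, and let $c$ be the number of images of $Y$ that contain $W$.
\begin{enumerate}[{\rm (1)}]
\item $\binom mt$ divides $c|G_Y|$.
\item If $|Y^G|=\binom xm$ with $x\geq m$, then $c\leq\binom{x-m+t}t$.
\item If $t=1$, then each orbit of $G_Y$ on $Y$ has length at least $m/c$, and $\binom{m+c-1}c\leq|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Double counting gives $\binom mt|Y^G|=c|W^G|$. This implies (1), and also (2) because $|W^G|\geq\binom x{m-t}$. Let $t=1$ and $y\in Y$. The orbit of the pair $(Y,Y\sm y)$ has length $|Y^G||y^{G_Y}|\geq|W^G|$, which gives the first part of (3). By (2), $x\geq m+c-1$, so $|G|\geq|W^G|\geq\binom{m+c-1}{m-1}$.
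\end{proof}

For the next result see \cite[Sections 7.3 and 7.4]{Cameron} and \cite{Kantor}.

\begin{theorem}\label{list}
Let $G$ be $2$-homogeneous on a $v$-set $V$, with $G\not\geq\Alt(V)$. Then one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $V=\F_p^d$ with $p$ prime, and $G\leq\AGL_d(p)$ contains the translations.
\item $V$ is the point set of $\pg_{d-1}(q)$, $d\geq3$, and $G\leq\PGaL_d(q)$.
\item $V=\pg_1(q)$, $q\geq5$, and $\PSL_2(q)\leq G\leq\PGaL_2(q)$.
\item $G$ is of unitary, Ree or Suzuki type, with $v=q^3+1$, $q^3+1$ or $q^2+1$ respectively and $q\geq3$. In the first two cases $G$ preserves a $2$-$(v,q+1,1)$ design.
\item $G={\rm Sp}_{2d}(2)$, $d\geq3$, and $v=2^{d-1}(2^d\pm1)$.
\item $G$ has socle $\PSL_2(11)$ with $v=11$, $\mg_{11}$ with $v=12$, a Mathieu group $\mg_v$, ${\rm HS}$ with $v=176$, or ${\rm Co}_3$ with $v=276$.
\end{enumerate}
If $G$ is $3$-homogeneous and $v\geq11$ is odd, then $G$ is $\mg_{11}$, $\mg_{23}$ or as in {\rm(c)}. If $G$ is $4$-homogeneous and $v\geq14$, then $G$ is $\mg_{23}$, $\mg_{24}$ or $\PGaL_2(32)$. Of these three only $\mg_{24}$ is $5$-homogeneous, and it is not $6$-homogeneous.
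\end{theorem}

A \emph{two-graph} is a family of triples such that every $4$-set contains an even number of them. It is \emph{regular} if it is a $2$-design. A regular two-graph that is neither empty nor complete has an even number of points, and the group in (e) preserves one in which each pair lies in $2^{2d-2}$ triples \cite{Taylor}.

The \emph{circles} of $\pg_1(9)$ are its $30$ sublines over $\F_3$. They form a $3$-$(10,4,1)$ design, in which each circle is disjoint from three others. The group $\PGaL_2(9)$ is transitive on the circles and on the other $4$-sets, and the stabiliser of a circle is transitive on the remaining six points.

We need the following facts on the extended Golay code, viewed as a family of subsets of a $24$-set \cite[Chapters 10 and 11]{CS}.
\begin{itemize}
\item Its words have size $0$, $8$ (\emph{octads}), $12$ (\emph{dodecads}), $16$ or $24$.
\item A \emph{leader} of a set $S$ is a smallest set congruent to $S$ modulo the code, and we write $w(S)$ for its size. Every set of size at most $4$ is a leader. Either $w(S)\leq3$ and the leader is unique, or $w(S)=4$ and there are six leaders. In the latter case these \emph{tetrads} form a partition, called a \emph{sextet}.
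\item Any two tetrads of a sextet form an octad, and every octad meets the six tetrads in one of the patterns $4^20^4$, $2^40^2$, $3\,1^5$.
\item The stabiliser in $\mg_{24}$ of an octad $O$ induces $\AGL_4(2)$ on the other $16$ points, and the pointwise stabiliser of $O$ induces the translations. The affine hyperplanes are the octads disjoint from $O$. The affine planes are the tetrads outside $O$ of the sextets in which $O$ is a union of two tetrads.
\item The stabiliser $\mg_{23}$ of a point $\omega$ is transitive on the $506$ octads missing $\omega$ and on the $1288$ dodecads containing $\omega$. The stabiliser in $\mg_{24}$ of a dodecad is $\mg_{12}$, which is $5$-transitive on it and on its complement. In $\mg_{23}$ the stabiliser is $\mg_{11}$, with orbits of lengths $1$, $11$ and $12$.
\end{itemize}

\section{Intransitive case}\label{intrans}

For $U\subseteq\Omega$ with $1\leq|U|<k$, the \emph{star} on $U$ is the code consisting of all $k$-sets that contain $U$. It has $\delta=2$ and automorphism group $\Sym(U)\times\Sym(\Omega\sm U)$.

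\begin{lemma}\label{stars}
If $|U|\leq2$ or $n=2k+1$, then the star on $U$ is completely transitive with $\rho=|U|$. Otherwise $C_2$ contains more than one orbit.
\end{lemma}

\begin{proof}
Put $j=|U|$. The orbit of a vertex $\beta$ is determined by $|\beta\cap U|$. If $j\leq2$ or $n=2k+1$, then the orbits form a path in the order $j,0,j-1,1,\ldots$. Otherwise both $j-1$ and $j-2$ occur in $C_2$.
\end{proof}

The first assertion of the next lemma is contained in \cite[Theorem 1.3]{CHMS}.

\begin{lemma}\label{reduce}
Let $C$ be neighbour-transitive with $\delta\geq2$, and let $G=\Aut(C)$ be intransitive on $\Omega$. Then $G$ has an orbit $V$ such that $U=\Omega\sm V$ lies in every codeword. Suppose also that $C$ is not a star and that $C_2$ is empty or an orbit. Then $n=2k+1$, $|U|=1$, and $(\alpha\sm U)\cup y\in C_1$ whenever $\alpha\in C$ and $y\notin\alpha$.
\end{lemma}

\begin{proof}
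Let $\alpha\in C$ and $Y=\Omega\sm\alpha$. The $k$-subsets of $Y$ are equivalent, so they meet any given orbit in equally many points. As $|Y|>k$, it follows that $Y$ lies in one orbit $V$. Thus $U$ lies in every codeword and is disjoint from every member of $C_1$.

Now make the further assumptions. Johnson graphs are connected and $C$ is not a star, so there are $x\in\alpha\sm U$ and $y\in Y$ with $(\alpha\sm x)\cup y\notin C$. This vertex contains $U$, so it lies in $C_2$. Hence every member of $C_2$ contains $U$. For $u\in U$ and $y\in Y$, the vertex $(\alpha\sm u)\cup y$ is at distance $2$ from $\alpha$ and does not contain $U$. It therefore lies in $C_1$, and so $U=\{u\}$.

Any $k$-subset of $V$ adjacent to a member of $C_1$ lies in $C_1$. If $n\geq2k+2$ then $K(n-1,k)$ is connected, so $G$ is $k$-homogeneous on $V$. Since $2k\leq|V|$, it is then $(k-1)$-homogeneous by the Livingstone--Wagner theorem \cite{LW}. This makes $C$ a star, a contradiction.
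\end{proof}

In odd graphs it remains to study the following situation.

\begin{hypothesis}\label{hyp}
The code $C$ in $K(2k+1,k)$ has $\delta\geq2$ and is not a star. The sets $C$ and $C_1$ are orbits of $G=\Aut(C)$, and $C_2$ is empty or an orbit.
\end{hypothesis}

We fix some notation to go with this hypothesis. By Lemma~\ref{reduce}, $G$ is transitive on a set $V$ of size $v$, where either $V=\Omega$ and $v=2k+1$, or $V=\Omega\sm u$ and $v=2k$. Fix $\alpha\in C$, and for $y\notin\alpha$ put
\[
X=\alpha\cap V,\quad Y=V\sm X,\quad m=|Y|=k+1,\quad B_y=X\cup y,\quad W_y=Y\sm y.
\]
The sets $W_y$ lie in $C_1$, so they are equivalent, and hence so are their complements $B_y$.

For $z\in B_y$ the vertex $(\alpha\cup y)\sm z$ is adjacent to $W_y$, so it lies in $C_i$ for some $i\leq2$. We call $i$ the \emph{class} of $z$ in $B_y$. The following facts will be used repeatedly.
\begin{itemize}
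\item The orbit of $B_y\sm z$ determines, and is determined by, the class of $z$. Class $0$ corresponds to the orbit of $X$, and class $1$ to that of $W_y$.
\item The number $c_i$ of points of class $i$ in $B_y$ does not depend on $y$.
\item Lemma~\ref{count} applies to $Y$ with $t=1$ and $c=c_0$. Moreover $c<m$, since otherwise $C\cup C_1$ would be a bipartite component of the graph.
\item If $v$ is even, then $B_y$ is equivalent to $W_y$, and class $1$ does not occur.
\end{itemize}

\section{Imprimitive case}\label{imprim}

\begin{lemma}\label{impex}
The codes in lines $3$ and $4$ of Table~\ref{tab} are completely transitive with $\rho=k$, and $\delta$ and $\Aut(C)$ are as listed.
\end{lemma}

\begin{proof}
For a vertex $\beta$, let $h(\beta)$ be the absolute difference between the sizes of its intersections with the two parts (line 3), or the number of pairs that it meets exactly once (line 4). Then $u\in\beta$ if and only if $h(\beta)$ is even. The level sets of $h$ are the orbits of the listed group, and $h$ changes by at most $1$ along an edge. So the orbits form a path starting at $C=h^{-1}(0)$. The value of $\delta$ follows from \eqref{dist}. Finally, $\Aut(C)$ fixes $u$, and the listed group is maximal in $\Sym(V)$.
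\end{proof}

The next proof compares intersection types, as in \cite[Section 5]{CHMS} and \cite[Section 4]{LP}.

\begin{lemma}\label{imp}
If Hypothesis~\ref{hyp} holds and $G$ is imprimitive on $V$, then $C$ is as in line $3$ or $4$ of Table~\ref{tab}.
\end{lemma}

\begin{proof}
Take an invariant partition into $a\geq2$ blocks of size $b\geq2$, and let $\iota(S)$ be the multiset of sizes of the intersections of $S$ with the blocks. Since $\iota(W_y)$ does not depend on $y$, the set $Y$ meets some number $a_1$ of blocks in $j$ points each and misses the other $a_0$. From $a_1j>ab/2$ we get $a_1,j\geq2$. Also
\[
\iota(B_y)=\{b^{a_0},\,b-j+1,\,(b-j)^{a_1-1}\},\qquad \iota(W_y)=\{0^{a_0},\,j-1,\,j^{a_1-1}\}.
\]

Suppose that $v$ is odd. Then $\gcd(m,v)=1$, so $j<b$ and $a_0>0$. Delete from $B_y$ a point of a block that it contains, or a point of a block that it meets in $b-j$ points. The two resulting types differ from each other and from $\iota(X)$. Neither is $\iota(W_y)$, because the first has no entry $0$ and the second has an entry $b$. So both points have class $2$, which is impossible.

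Hence $v$ is even and $\iota(B_y)=\iota(W_y)$. If $a_0=0$, this forces $a=2$ and $k=b=2j-1$. For $x\in X$, the set $B_y\sm x$ has the type of $X$ exactly when $x$ and $y$ lie in the same block. The points $x$ in the other block thus have class $2$, and consequently those in the same block have class $0$. So $C$ is closed under exchanging points within a block, and is as in line 3.

If $a_0>0$, then $j=b$ and then $b=2$. Each codeword now corresponds to a set of $(k-1)/2$ of the $k$ blocks. Since $B_y\in C_1$, some codeword is disjoint from $B_y$, and it must consist of $u$ and the blocks in $Y$ that miss $y$. Thus $C$ corresponds to a set of vertices of the connected graph $K(k,(k-1)/2)$ that is closed under adjacency, and $C$ is as in line 4.
\end{proof}

\section{Primitive case}\label{prim}

\subsection{Examples}

\begin{lemma}\label{primex}
The codes in lines $5$--$11$ of Table~\ref{tab} are $2$-neighbour-transitive, and $\delta$ and $\Aut(C)$ are as listed. The completely transitive ones are those in lines $5$, $8$ and $9$. The Fano plane and $S(4,5,11)$ are completely transitive with $\delta=3$ and $\rho=1$.
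\end{lemma}

\begin{proof}
The last two codes are the well-known perfect codes in $K(7,3)$ and $K(11,5)$: each has $\delta=3$, and $35=5\cdot7$ and $462=7\cdot66$. In each, the stabiliser of a block is transitive on its complement, so $C_1$ is an orbit. In lines 5--11, Theorem~\ref{list} shows that no group larger than the listed one preserves the code.

\emph{Line 5.} By \eqref{dist}, $\delta=3$. The $5$-subsets of $V$ that contain a circle form an orbit of length $180$. It is closed under complementation in $V$, because disjoint circles exist. So it is $C_1$, and $C_2$ is the orbit of all sets $u\cup S$ with $S$ a $4$-set other than a circle. There remain $72$ vertices, among them the orbits on $V$ of an element of order $5$. Every intransitive subgroup of $\PGL_2(9)$ of order divisible by $5$ has order at most $10$, so these $72$ vertices form one orbit.

\emph{Line 6.} Call a $6$-subset $Z$ of $\F_2^4$ with sum zero a \emph{frame}. Any five of its points are affinely independent. So the frames form one orbit of length $448$, with stabiliser $\Sym(Z)$, and the $15$ pairs in $Z$ have distinct sums. The ten points outside $Z$ are the sums of triples from $Z$. They correspond to the partitions of $Z$ into two triples, and $\Sym(Z)$ is $2$-transitive on them.

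The sets $X$ are the sets $Z\cup z$, so $C$ is an orbit and $\delta=2$. The sets $B=Z\cup\{z,z'\}$ also form an orbit. They are the $8$-sets that have a non-zero sum $e$ and contain a pair with sum $e$. An $8$-set and its complement have the same sum, and contain equally many pairs with any given sum. Hence this orbit is closed under complementation, and it is $C_1$. Write $Z=\{z_1,\ldots,z_6\}$, with $z=z_1+z_2+z_5$ and $z'=z_1+z_2+z_6$. The points of $B$ whose deletion does not leave a set $X$ are $z_1,\ldots,z_4$. The stabiliser of $\{z,z'\}$ in $\Sym(Z)$ permutes these transitively, so $C_2$ is an orbit.

Now let $H$ be a hyperplane, let $x,x'\in H$ be distinct, let $y\notin H$, and put $S=(H\sm\{x,x'\})\cup y$. Adding $x+x'+y$ to $S$ gives a set with sum zero, and adding any other point outside $H$ gives a member of $C_1$. Adding $x$ gives a set of neither kind. Taking complements, we see that $u\cup S$ has neighbours in three orbits other than its own. So the orbits do not form a path.

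\emph{Lines 7, 8 and 10.} Distinct codewords share $2^{d-2}-1$ points, $2$ points, and $3$, $5$ or $7$ points respectively. This gives $\delta$. The stabiliser of a codeword $\alpha$ is transitive on $\alpha$ and on $\Omega\sm\alpha$. These have coprime sizes, so it is transitive on their product, and $C$ is $2$-neighbour-transitive.

When $\delta\geq7$, complete transitivity would make this stabiliser transitive on the vertices at distance $3$ from $\alpha$. These correspond to the pairs $(x,\{y,y'\})$ with $x\in\alpha$ and $y,y'\notin\alpha$. Transitivity fails in line 7 because $x,y,y'$ may or may not be collinear. It fails in line 10 because $11\cdot66$ does not divide $|\mg_{11}|$.

\emph{Lines 8 and 9.} For the biplane $C$, the orbits $C$, $C_1$, $C_2$ have lengths $11$, $66$, $330$. Let $R$ be the set of the other $55$ vertices. Since $\PSL_2(11)<\mg_{11}$, some Witt design is a union of orbits. It has $66$ blocks and minimum distance $3$, so it is $C\cup R$. Hence each vertex of $C_2$ has exactly one neighbour in $R$, and all neighbours of $R$ lie in $C_2$. It follows that $R$ is an orbit and that $C,C_1,C_2,R$ form a path. Each vertex of $C_2$ has one neighbour in $C_1$, and therefore four in $C_2$. So $R$ has minimum distance $3$.

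\emph{Line 11.} Let $O$ be an octad missing $\omega$. Taking $\omega$ as origin makes $\Omega\sm O$ a copy of $\pg_3(2)$, on which the stabiliser of $O$ induces $\GL_4(2)$. The codewords are the sets $O\cup L$ with $L$ a line, so $C$ is an orbit of length $506\cdot35$. The sets $O\cup L'$ with $L'$ a non-collinear triple form an orbit $D$ of length $506\cdot420=12|C|$.

Take a sextet $T_1,\ldots,T_6$ and a codeword $\alpha=O\cup L$, where $L=T_1\sm\omega$ and $O=T_2\cup T_3$. A neighbour of $\alpha$ consists of an octad and three points of a tetrad that misses $\omega$, so it lies in $D$. Hence $C_1=D$ and $\delta\geq3$. Let $y\notin\alpha$. If $x\in L$ then $(\alpha\sm x)\cup y\in D$, which shows that $\delta=3$. If $x\in O$ then $(\alpha\sm x)\cup y$ contains no octad, so it lies in $C_2$. The stabiliser of $\alpha$ is transitive on the points $y$. For $y\in T_4$, the pointwise stabiliser of the octad $T_1\cup T_4$ has a subgroup that is regular on $O$. So $C_2$ is an orbit.

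If the orbits of $\mg_{23}$ formed a path, then the code in line 10 would be an end of it, since all its neighbours lie in one orbit. But that code is not completely transitive.
\end{proof}

\subsection{Reduction to $2$-homogeneous groups}

\begin{lemma}\label{twohom}
If Hypothesis~\ref{hyp} holds and $G$ is primitive on $V$, then $G$ is $2$-homogeneous on $V$.
\end{lemma}

\begin{proof}
Suppose not. Then $G$ preserves a graph on $V$ of valency $r$, where $0<r\leq(v-1)/2$, so that $r\leq|X|<m$. Adjacency in this proof refers to that graph, and $e(S)$ is the number of edges inside $S$. By primitivity the graph is connected and has no \emph{twins}, meaning two points that have the same neighbours apart from each other.

A point $z$ of class $i$ has degree $d_i=e(B_y)-e(B_y\sm z)$ in $B_y$, and this depends only on $i$. In particular, each $y\in Y$ has $d_0$ neighbours in $X$. Here $d_0>0$ by connectivity, and $d_0<r$ because $|Y|>|X|$. Let $d(x)$ be the degree of $x$ in $X$, and let $X'$ be the set of points of $X$ with a neighbour in $Y$. Each $x\in X'$ also has a non-neighbour in $Y$, so both $d(x)$ and $d(x)+1$ occur among the $d_i$. Counting edges gives
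\begin{equation}\label{edges}
\sum_{x\in X'}(r-d(x))=md_0.
\end{equation}
If $x\in X$ has class $0$ in $B_y$, then $W_y\cup x$ is an image of $Y$, and so induces a regular graph of the same valency as $Y$. Therefore
\begin{equation}\label{same}
\text{if $x$ has class $0$ in $B_y$, then $x$ and $y$ have the same neighbours in $W_y$.}
\end{equation}

Suppose first that just two degrees, $d$ and $d+1$, occur in $B_y$. Then $d(x)=d$ for all $x\in X'$, and \eqref{edges} gives $r-d\geq2$. So the degree $r$ does not occur, $X'=X$, and $|X|(r-d)=md_0$. As $r-d<m$, the numbers $|X|$ and $m$ are not coprime. Hence $v$ is even, $r-d=m/2$ and $d_0=|X|/2$. Now $d\leq|X|-m/2<d_0$, so $d_0=d+1$. Take adjacent points $x\in X$ and $y\in Y$. There are only two classes, so $x$ has class $0$ in $B_y$. Then $B_y\sm x$, like $X$, is regular of valency $d$, so $x$ and $y$ have the same neighbours in $X\sm x$. By \eqref{same} they are twins, a contradiction.

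Thus three distinct degrees occur, and $v$ is odd. Since $W_y=V\sm B_y$, we have $d_1=e(B_y)-e(W_y)=r/2$. The degrees in $B_y$ sum to $2e(W_y)+r=(m-2)(r-d_0)+r$, and this rearranges to
\[
c_2(d_2-d_1)=(m-2+c_0)(d_1-d_0).
\]
As $c_2\leq m-2$, the sequence $d_0,d_1,d_2$ is monotone and $|d_2-d_1|\geq2$. So the points of $X'$ never have class $2$. It follows that $d_2=r$, and that $d(x)=d_0=r/2-1$ for all $x\in X'$. In particular $r\geq4$, and $x\in X'$ has class $0$ in $B_y$ exactly when it is not adjacent to $y$.

Let $I$ be the set of non-neighbours in $Y$ of some $x\in X'$. Then $|I|=k-r/2\geq2$. By \eqref{same}, each $y\in I$ has neighbourhood $Y\sm I$ in $Y$. By \eqref{same} again, so does each point of $X'$ that has a non-neighbour in $I$. Hence the points of $I$ are twins, a contradiction.
\end{proof}

Under Hypothesis~\ref{hyp} the group $G$ does not contain $\Alt(V)$, since $C$ is neither a star nor the whole vertex set. So we may go through the groups in Theorem~\ref{list}.

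\subsection{Groups of odd degree}

Throughout this subsection Hypothesis~\ref{hyp} holds, $v=2k+1$, and $G$ is $2$-homogeneous.

\begin{lemma}\label{affine}
Case {\rm(a)} of Theorem~\ref{list} does not occur.
\end{lemma}

\begin{proof}
In $\F_p$ we have $m=1/2$ and $k=-1/2$. So sets of these sizes have centroids, and affine maps respect them. Place the origin at the centroid of $Y$. By Lemma~\ref{count}(3), $G_Y$ fixes no point of $Y$, so $0\notin Y$.

The centroid of $W_y$ is $2y$. As $Y$ contains more than half of the non-zero vectors, some $W_y$ contains its centroid, and hence they all do. Thus $2Y=Y$. The order of $2$ in $\F_p^*$ therefore divides $\gcd(m,p-1)$, which divides $2$. It follows that $p=3$, $d\geq2$ and $Y=-Y$.

Fix $y$, and let $W^\circ=Y\sm\{y,-y\}$ be $W_y$ with its centroid removed. If an image of $Y$ contains $W_y$, then it is determined by its centroid $z$, and $W^\circ$ is symmetric about $z$. Since $W^\circ$ is also symmetric about $0$, it is invariant under translation by $2z$. The translations that preserve $W^\circ$ form a $3$-group whose order divides $|W^\circ|=(3^d-3)/2$. Hence $c\leq3$.

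By Zsigmondy's theorem \cite{Zs} there is a prime modulo which $3$ has order $2d$. This prime is at least $5$, divides $m$, and does not divide $|\AGL_d(3)|$. This contradicts Lemma~\ref{count}(1).
\end{proof}

\begin{lemma}\label{proj}
In case {\rm(b)} of Theorem~\ref{list}, $q=2$ and $C$ is the set of hyperplanes.
\end{lemma}

\begin{proof}
Lines have $\ell=q+1$ points, and each point lies on $r=2k/q\geq\ell$ lines. Call a line a \emph{$j$-line} if it meets $Y$ in $j$ points. Let $N_j(S)$ be the number of lines that meet $S$ in at least $j$ points. For $z\in S$, exactly $N_j(S)-N_j(S\sm z)$ lines through $z$ meet $S$ in $j$ points. This has two consequences. First, the number $t_j$ of $j$-lines through $y\in Y$ does not depend on $y$. Second, for $z\in B_y$, the non-zero numbers $|L\cap W_y|$, over the lines $L$ through $z$, form a partition $\mu_i$ of the integer $k$ that depends only on the class $i$ of $z$. Taking $z=y$ shows that
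\begin{equation}\label{mu}
\text{$\mu_0$ has $t_j$ parts equal to $j-1$, for $2\leq j\leq\ell$.}
\end{equation}

For $x\in X$, let $\lambda(x)$ be the partition of $m$ formed by the non-zero numbers $|L\cap Y|$ with $x\in L$, and let $\Lambda=\{\lambda(x)\mid x\in X\}$. The parts that occur in $\Lambda$ are the integers $j\leq q$ with $t_j>0$. For a partition $\lambda$, let $\partial\lambda$ be the set of partitions obtained by lowering one part by $1$. Its size is the number of distinct parts of $\lambda$. If $\lambda\neq\lambda'$ then $|\partial\lambda\cap\partial\lambda'|\leq1$, with equality when $\lambda'$ is obtained from $\lambda$ by moving one unit. The union $\partial\Lambda$ of the sets $\partial\lambda(x)$ is contained in $\{\mu_0,\mu_1,\mu_2\}$.

Let $j_0$ be the least $j$ with $t_j>0$. The mean value of $j$ over the lines through $y$ is $1+k/r=(\ell+1)/2$. So if $j_0>\ell/2$, then every line meets $Y$ in $0$ or $q/2+1$ points. A plane that meets both $X$ and $Y$ then contains $1+(q+1)q/2$ points of $Y$, and counting from a point of $X$ shows that this is a multiple of $q/2+1$. Hence $q=2$ and $X$ is a hyperplane. A group transitive on points is transitive on hyperplanes, so the conclusion holds. From now on we assume that $j_0\leq\ell/2$, and derive a contradiction.

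\emph{Step 1: the structure of $\Lambda$.} For $j\leq q$, the mean multiplicity of $j$ in $\lambda(x)$, over $x\in X$, is
\begin{equation}\label{mean}
\frac{m\,t_j(\ell-j)}{kj},\qquad\text{where}\quad\sum_jt_j(\ell-j)=k.
\end{equation}
So we can fix $\lambda\in\Lambda$ in which $j_0$ occurs at least twice, and at least $\ell$ times if $j_0=1$.

Call a partition $j^s$ with equal parts a \emph{rectangle}. If $j^s\in\Lambda$ then $j\geq m/r>q/2$. Also $j\neq\ell/2$, since otherwise $\ell$ divides $2m=v+1$, whereas $v\equiv0$ or $1\pmod\ell$. Thus $j>\ell/2$, and $\lambda$ is not a rectangle. Moving one unit in $j^s$ gives $(j+1)j^{s-2}(j-1)$ or $j^{s-1}(j-1)1$. In these the least part occurs once, except in $2^{s-1}1^2$. So neither is $\lambda$, and $\partial\lambda\cap\partial(j^s)=\emptyset$.

If $\Lambda=\{\lambda\}$, then \eqref{mean} and $\gcd(m,k)=1$ give $t_{j_0}(\ell-j_0)=k$, which makes $\lambda$ a rectangle. So $\Lambda$ has other members, and each such member $\lambda'$ satisfies $\partial\lambda'\not\subseteq\partial\lambda$. It follows that $|\partial\lambda|=2$ and $|\partial\Lambda|=3$, and that no member of $\Lambda$ has three distinct parts. In particular the $\mu_i$ are distinct and $c>1$. Fix $y\in Y$ and a point $x\in X$ of class $0$ in $B_y$, so that $\mu_0\in\partial\lambda(x)$.

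\emph{Step 2: $q\geq3$.} Suppose that $q=2$. Regard points as non-zero vectors, and let $\sigma$ be the sum of $Y$. For $z\in Y$ the sum of $W_z$ is $\sigma+z$. If $\sigma\in Y$, then just one of these sums is zero, which is impossible. If $\sigma\in X$, then $\sigma+z\in W_z$ for some $z$, as $|Y|>|X|$, and hence for all $z$. Then $Y$ is a union of $2^{d-2}$ pairs with sum $\sigma$, so its sum is zero, a contradiction. Therefore $\sigma=0$. Now $y$ is the sum of $W_y$, so $c=1$, contrary to Step 1.

\emph{Step 3: $\Lambda$ contains no rectangle.} Suppose that $j^s\in\Lambda$. Then $j\geq3$ and $s\geq m/q>2$, so moving one unit in $j^s$ gives three distinct parts. Hence $\Lambda=\{\lambda,j^s\}$. Put $R=\{z\in X\mid\lambda(z)=j^s\}$.

Assume first that $\mu_0=j^{s-1}(j-1)$. By \eqref{mu}, the lines through a point of $Y$ are one $j$-line, some $(j+1)$-lines and some $1$-lines; the last occur because $j_0<j$. The $j$-line contains $R$. As $Y$ is not contained in a line, $|R|=1$. If $j<q$, then lines of all three kinds meet $X\sm R$, and $\lambda$ has three distinct parts. If $j=q$, then $Y\cup R$ is a proper subspace containing more than half of the points. Both are impossible.

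So $\mu_0\in\partial\lambda$ and $\lambda(x)=\lambda$. Let $z\in R$. The lines through $z$ divide $W_y$ according to $j^{s-1}(j-1)$. They divide the image $W_y\cup x$ of $Y$ according to a member of $\Lambda$, which must be $j^s$. Hence $x$ lies on the $j$-line $zy$. Thus $\lambda$ has parts $j_0$ and $j$, and $\mu_0$ is obtained by lowering a part $j$. So the least part of $\mu_0$ is $j_0$. By \eqref{mu}, this forces $j_0=1$ and $t_2>0$. But $2$ does not occur as a part in $\Lambda$, a contradiction.

\emph{Step 4: conclusion.} Every member of $\Lambda$ now has exactly two distinct parts. As $|\partial\Lambda|=3$, any two members differ by moving one unit.

Suppose that $j_0=1$, and let the other part $j$ of $\lambda$ occur $s$ times. The number $m-s(j-1)$ of parts of $\lambda$ lies between $\ell+1$ and $r$. Hence $d\geq4$, $r\geq q^2+q+1$ and $s(q-1)\geq m-r>2(q-1)$. So $s\geq3$. Moving one unit alters at most two parts, so every member of $\Lambda$ has parts $1$ and $j$. It also changes the number of parts by at most $1$, so $j=2$. The mean $(\ell+1)/2$ exceeds $2$, so $t_\ell>0$. Then $\mu_0$ has a part $q\geq3$, contradicting $\mu_0\in\partial\lambda(x)$.

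Hence $j_0\geq2$, and $\mu_0$ has $r$ parts. No part of $\lambda(x)$ is less than $j_0$. So $t_{j_0}=1$, and $\lambda(x)$ is obtained from $\mu_0$ by raising its part $j_0-1$. If $j>j_0$ and $t_j>0$, then $j-1$ is a part of $\lambda(x)$, and so $t_{j-1}>0$. It follows that the two distinct parts of $\lambda(x)$ are $j_0$ and $j_0+1$. Another member of $\Lambda$ can only arise by replacing two parts $j_0+1$ with $j_0$ and $j_0+2$, and no part $j_0+1$ may remain. Thus $m=rj_0+2$. Since $2m=rq+2$, it follows that $r$ divides $2$, a contradiction.
\end{proof}

\begin{lemma}\label{rankone}
Cases {\rm(c)} and {\rm(d)} of Theorem~\ref{list} do not occur.
\end{lemma}

\begin{proof}
Here $v=2^f+1$ and $m=2^{f-1}+1$ for some $f\geq3$. In each case $|G|$ is less than $f2^{3f}$ and divides $f2^{f+1}(2^f+1)(2^{2f}-1)$. So $\gcd(m,|G|)$ divides $3f$, and $m/\gcd(m,3f)$ divides $c$ by Lemma~\ref{count}(1). For $f=3$ and $f=5$ this contradicts $c<m$. For $f\geq6$ it gives $c\geq7$, and Lemma~\ref{count}(3) yields the contradiction
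\[
|G|\geq\binom{m+6}7>2^{7f-20}>f2^{3f}.
\]

This leaves $V=\pg_1(16)$ and $m=9$. Since $c<9$, the group $G_Y$ has an element of order $3$. Let $\theta\in\F_{16}$ satisfy $\theta^4=\theta+1$. We may take this element to be $z\mapsto\theta^5z$, so $Y$ consists of the $\theta^i$ with $i$ in three residue classes modulo $5$. The maps $z\mapsto\theta z$ and $z\mapsto z^2$ induce $\AGL_1(5)$ on the classes, so we may take the three classes to be $0$ and $\pm1$.

The sublines over $\F_4$ form an invariant $3$-$(17,5,1)$ design. One of them is $\langle\theta^3\rangle$, and $Y$ contains its image
\[
1+\theta\langle\theta^3\rangle=\{\theta,\theta^4,\theta^5,\theta^6,\theta^9\}.
\]
As the $W_y$ are equivalent, all points of $Y$ lie on the same number of sublines contained in $Y$. This number is $1$ or $2$, since three sublines through a point cover at least ten points. But $5$ divides neither $9$ nor $18$.
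\end{proof}

For the Mathieu groups we use the following lemma, which does not require Hypothesis~\ref{hyp}.

\begin{lemma}\label{golay}
Let $Y$ and $E$ be disjoint sets of coordinates of the extended Golay code, with $|Y|=12$ and $|E|\in\{1,2\}$. Suppose that the $11$-subsets of $Y$ are equivalent under the stabiliser of $E$ in $\mg_{24}$. Then $Y$ is a dodecad or a union of three tetrads of a sextet.
\end{lemma}

\begin{proof}
The number $w(Y)$ is even, and it is $0$ only for a dodecad. If $w(Y)=2$, then the leader has exactly one point in $Y$, and $w(Y\sm y)$ takes both values $1$ and $3$. So suppose that $w(Y)=4$. Each tetrad $T$ of the sextet meets $Y$ in $0$, $2$ or $4$ points. For $y\in Y\cap T$, the leader of $Y\sm y$ is $T\sm y$. Hence $|Y\cap T|$ and $|E\cap T|$ are constant over the tetrads that meet $Y$. Since $6$ does not divide $|E|$, not all six tetrads meet $Y$. Thus $|Y\cap T|=4$ for those that do.
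\end{proof}

\begin{lemma}\label{odddeg}
The code $C$ is the Fano plane, $S(4,5,11)$, or as in one of lines $7$--$11$ of Table~\ref{tab}.
\end{lemma}

\begin{proof}
By Lemmas~\ref{affine}--\ref{rankone}, only case (f) remains. If $G=\mg_{23}$, then Lemma~\ref{golay} gives line 10 or 11. If $v=11$, then the orbits of $G$ were found in the proof of Lemma~\ref{primex}. Those whose neighbours all lie in one other orbit are the Witt design, for $\mg_{11}$, and the codes in lines 8 and 9, for $\PSL_2(11)$.
\end{proof}

\subsection{Groups of even degree}

The next lemma does not assume Hypothesis~\ref{hyp}, as it is needed again in Section~\ref{trans}.

\begin{lemma}\label{even}
Let $G\not\geq\Alt(V)$ be $2$-homogeneous on a set $V$ of even size $v\geq8$. Let $Y$ be a set of size $m=v/2+1$ such that the sets $Y\sm y$ are equivalent, let $X=V\sm Y$, and define $c$ as in Lemma~\ref{count} with $t=1$. Then one of the following holds.
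\begin{enumerate}[{\rm (1)}]
\item $G$ preserves a $2$-$(v,\ell,1)$ design with $3\leq\ell<v$.
\item $G$ is as in Theorem~\ref{list}{\rm(e)}.
\item $G$ is as in Theorem~\ref{list}{\rm(a)}, with $p=2$ and $d\geq4$.
\item $G\leq\PGaL_2(9)$, $v=10$, and $X$ is a circle.
\item $G\leq\PGL_2(13)$, $v=14$, $c=1$, and $X=\{0,\infty,\pm1,\pm5\}$ in suitable coordinates.
\item $G$ has socle $\mg_{22}$, and $v=22$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $c\leq v/2<m$, so $\gcd(m,|G|)>1$ by Lemma~\ref{count}(1). This excludes $v=8$, $12$, $24$, $176$ and $276$, where $m$ is a prime not dividing $|G|$. By Theorem~\ref{list}, it remains to consider $V=\pg_1(q)$ with $q=p^e\geq9$ odd. We may enlarge $G$ to $\PGaL_2(q)$, since this does not decrease $c$.

Let $q=9$, and suppose that $X$ is not a circle. Its four triples lie on four circles, so some but not all of the six sets $X\cup y$ contain a circle. This is impossible, and so (4) holds.

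Let $q\geq11$. Represent points by vectors, and for a set $S$ of size $(q+1)/2$ put
\[
D(S)=\prod_{\{z,z'\}\subseteq S}\det(z,z')^4\in\F_q^*.
\]
Rescaling one vector by $a$ multiplies this by $a^{2(q-1)}=1$. Applying $g\in\GL_2(q)$ multiplies it by $(\det g)^{(q^2-1)/2}=1$. So $D$ is well defined, and takes at most $e$ values on a $G$-orbit.

Suppose that $c>1$. Then some $X'=(X\sm x)\cup y$ is an image of $X$. Choose coordinates with $x=\infty$ and $y=0$, and put $W=Y\sm y$. The sets $X\cup z$ and $X'\cup z$, for $z\in W$, all lie in one orbit, and $D(X'\cup z)/D(X\cup z)$ is a constant multiple of $z^4$. So $z^4$ takes at most $e^2-e+1$ values on $W$, and
\begin{equation}\label{disc}
(q+1)/2\leq\gcd(4,q-1)(e^2-e+1).
\end{equation}
This leaves $q=27$ and $q=81$, to which we apply Lemma~\ref{count}. If $q=81$ then $7$ divides $c$, but $\binom{48}7>|G|$. If $q=27$ then $5$ divides $c$, and $\binom{24}{10}>|G|$ gives $c=5$. Equality holds in \eqref{disc}, so $W=-W$. The involution $z\mapsto-z$ therefore permutes the five points that extend $W$ to an image of $Y$. It fixes exactly two of them, namely $x$ and $y$, which is impossible.

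Hence $c=1$, and $m$ divides $eq(q^2-1)$. Now $m$ is coprime to $(q+1)/2$ and $q\equiv-3\pmod m$, so $m=(q+3)/2$ divides $24e$. The only solution with $q\geq11$ is $q=13$. Then $8$ divides $|G_Y|$, so $G_Y$ contains a Sylow $2$-subgroup of $G$. We may take it to be generated by $z\mapsto5z$ and $z\mapsto1/z$. Its orbits are $\{0,\infty\}$, $\{\pm1,\pm5\}$ and the remaining eight points, so (5) holds.
\end{proof}

In case (5), let $\mathcal E$ be the invariant family of $4$-sets with cross-ratio $4$ or $10$. It is a $3$-$(14,4,2)$ design with $182$ blocks. Suitably ordered, each $4$-subset of $X$ has cross-ratio $-1$ or $5$, so no block lies in $X$. Counting the blocks through the triples, pairs and points of $X$ now shows that
\begin{equation}\label{thirteen}
\text{$40$, $60$, $72$ and $10$ blocks of $\mathcal E$ meet $X$ in $3$, $2$, $1$ and $0$ points, respectively.}
\end{equation}

\begin{lemma}\label{triples}
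Suppose that Hypothesis~\ref{hyp} holds with $v=2k\geq8$, and that $G$ preserves a $2$-$(v,3,\lambda)$ design $\T$ with $0<\lambda<v-2$. Then $\lambda=k-1$ and $k$ is even.
\end{lemma}

\begin{proof}
Put $\pi=\lambda/(v-2)$, and let $f(S)$ be the number of members of $\T$ in $S$, minus $\pi\binom{|S|}3$. Inclusion--exclusion and double counting give
\[
f(V\sm S)=-f(S),\qquad\sum_{z\in S}f(S\sm z)=(|S|-3)f(S).
\]
As $B_y$ is equivalent to its complement $W_y$, both have $f=0$. Taking $S=Y$ gives $f(Y)=f(X)=0$. So $f(B_y\sm z)=0$ for $z$ of class $0$, and taking $S=B_y$ gives the same for class $2$. Let $x\in X$. Passing to complements, $f$ vanishes on all $m$-subsets of $Y\cup x$, and so $f(Y\cup x)=f(X\sm x)=0$. Therefore
\[
0=f(B_y)-f(X)-f(B_y\sm x)+f(X\sm x)=N-\pi(k-2),
\]
where $N$ is the number of members of $\T$ in $B_y$ that contain $x$ and $y$. Thus $2(k-1)$ divides $\lambda(k-2)$, and the result follows.
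\end{proof}

\begin{lemma}\label{evendeg}
If Hypothesis~\ref{hyp} holds with $v=2k$, and $G$ is $2$-homogeneous on $V$, then $C$ is as in line $5$ or $6$ of Table~\ref{tab}.
\end{lemma}

\begin{proof}
Since $C$ is not a star, $|X|\geq3$ and so $v\geq8$. We take the cases of Lemma~\ref{even} in turn.

\emph{Cases (1) and (2).} Lemma~\ref{triples} excludes these. In (1) the collinear triples have $\lambda=\ell-2<k-1$, and in (2) the two-graph has $\lambda=2^{2d-2}\neq k-1$.

\emph{Case (3).} Affine maps respect the sum of a set of odd size, and preserve the property that a set of even size has sum zero. Choose the origin so that $X$ and $Y$ have sum $0$. The sum of $W_y$ is then $y$, so $0\notin Y$. Put $Z=X\sm0$.

The set $X$ contains its sum. For $x\in Z$ there is some $y\in Y$ with $x+y\in Y$, and then $B_y\sm x$ does not contain its sum. As there are only two classes, a point $z$ has class $0$ exactly when $B_y\sm z$ contains its sum. In particular, $Z\cup y$ is an image of $X$ for every $y\notin Z$. For distinct $y,y'\notin Z$ with sum $e$, counting the points of class $0$ in $Z\cup\{y,y'\}$ gives
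\[
c=2+|Z\cap(Z+e)|.
\]
Every $e\neq0$ arises in this way, because $|Z|<v/2$. So $2^d-1$ divides $|Z|(|Z|-1)=(2^{d-1}-2)(2^{d-1}-3)$, and hence divides $15$. Thus $d=4$ and $Z$ is a frame.

It remains to show that every frame is an image of $Z$. Call two frames \emph{related} if they share four points. By the description of class $0$, a frame related to an image of $Z$ is again an image of $Z$. The $448$ frames fall into $28$ classes under translation, and distinct translates share two points. Each frame is related to $45$ others, one for each pair outside it. At most three of these lie in any one class, since a $6$-set has at most three $4$-subsets meeting pairwise in at most two points. So a non-empty union of classes that is closed under the relation contains at least $16$ classes. Both $Z^G$ and its complement are closed unions of classes, so the complement is empty. This gives line 6.

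\emph{Case (4).} As $k=5$ is odd, Lemma~\ref{triples} shows that $G$ is $3$-homogeneous. So it is transitive on circles, which gives line 5.

\emph{Case (5).} By \eqref{thirteen}, each of the eight sets $B_y$ contains five blocks of $\mathcal E$, each with three points in $X$. Since $c=1$, all six points of $X$ have class $2$, so they lie in equally many of these blocks. But $6$ does not divide $15$.

\emph{Case (6).} Here $G$ lies in the stabiliser in $\mg_{24}$ of a $2$-set $E$, so Lemma~\ref{golay} applies. If $Y$ is a dodecad, then $w(W_y)=1$ and $w(B_y)=3$, although these sets are equivalent. So $X\cup E=T_1\cup T_2\cup T_3$ for three tetrads of a sextet. As $W_y$ contains an octad, so does $B_y$, and we may therefore assume that $E\subset T_1$. Take $x\in T_1\sm E$ and $x'\in T_2$. The set $X\cup E$ contains three octads, while $(B_y\sm x)\cup E$ and $(B_y\sm x')\cup E$ contain one each. So $x$ and $x'$ both have class $2$. However, $B_y\sm x$ contains an octad and $B_y\sm x'$ does not, a contradiction.
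\end{proof}

\section{Transitive action on $\Omega$ when $n\geq2k+2$}\label{trans}

\begin{lemma}\label{linear}
In a $2$-$(v,\ell,1)$ design with $v$ even and $3\leq\ell<v$, there is no set of $v/2+1$ points that meets every block in $0$, $1$ or $j$ points, for a fixed $j$.
\end{lemma}

\begin{proof}
Each point lies on $r=(v-1)/(\ell-1)\geq\ell$ blocks, and $\ell$ is even. Let $Y$ be such a set. Counting from one of its points gives $v/2\leq r(j-1)$, so $j\geq\ell/2+1$. The number of blocks that meet $Y$ is
\[
|Y|\Bigl(r-\frac v{2j}\Bigr)\geq\frac{(v+2)(3r-1)}{2(\ell+2)}.
\]
This exceeds the total number $vr/\ell$ of blocks. For $\ell=4$ this follows from $v=3r+1$, and for $\ell\geq6$ it follows from $3r-1>8r/3$.
\end{proof}

In the next lemma and the proof that follows it, $C$ is a neighbour-transitive code with $\delta\geq2$, $t=n-2k\geq2$, and $G=\Aut(C)$ is transitive on $\Omega$. We fix $\alpha\in C$ and put $Y=\Omega\sm\alpha$. Thus $|Y|=k+t$, and all $k$-subsets of $Y$ lie in the orbit $C_1$. The proof of part (4) adapts Lov\'asz's argument for edge reconstruction \cite{Lov72}.

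\begin{lemma}\label{design}
Let $\T$ be a non-empty $G$-invariant family of $j$-sets, where $2\leq j\leq k$.
\begin{enumerate}[{\rm (1)}]
\item The members of $\T$ inside $Y$ form an $i$-design on $Y$, for each $i\leq\min\{j,t\}$.
\item If $\T$ is a $(j-1)$-design and $j\leq t+1$, then some member of $\T$ lies in $Y$.
\item $k>t$, and $G$ is $i$-homogeneous for all $i\leq t$.
\item If $t=2$, then the sets $Y\sm y$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All $k$-subsets of $Y$ contain equally many members of $\T$. By averaging, so do all subsets of $Y$ of any given larger size. Now apply inclusion--exclusion.

(2) Suppose not, and fix a $(j-2)$-subset $S$ of $Y$. The pairs that extend $S$ to a member of $\T$ form a regular graph of positive valency on $\Omega\sm S$, in which $Y\sm S$ is independent. So $|Y\sm S|\leq|\alpha|$, that is, $j\geq t+2$.

(3) The group $G$ is transitive but not $k$-homogeneous. Let $j$ be least such that it is not $j$-homogeneous, so $2\leq j\leq k$. If $j\leq t$, then by (1) the $j$-subsets of $Y$ lie in one orbit, and any other orbit contradicts (2).

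(4) Suppose that two $(k+1)$-subsets $S,S'$ of $Y$ are inequivalent. Each member of $C_1$ lies in $a>0$ images of $S$ and $a'>0$ images of $S'$, say, and other $k$-sets lie in none. Define $g$ on $(k+1)$-sets to be $1/a$ on $S^G$, $-1/a'$ on $(S')^G$ and $0$ elsewhere. Then $\sum_{T\supseteq A}g(T)=0$ for every $k$-set $A$, and hence for every smaller set $A$. Since $n=2k+2$, inclusion--exclusion gives
\[
g(\Omega\sm S)=\sum_{A\subseteq S}(-1)^{|A|}\sum_{T\supseteq A}g(T)=\pm g(S)\neq0.
\]
So $\Omega\sm S$ is an image of $S$ or $S'$. Its subset $\alpha$ then lies in $C_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonodd}]
By Lemma~\ref{reduce}, it is enough to derive a contradiction when $G$ is transitive. Since $G$ is not $k$-homogeneous, it does not contain $\Alt(\Omega)$.

We first exclude the case where $k=10$ and $G$ has socle $\mg_n$, with $n\in\{22,23,24\}$. Let $S$ be a $12$-subset of $Y$. If $w(S)=2$, then deleting two points of $S$ gives $w=2$ or $w=4$, according as one of them lies in the leader or not. If $w(S)=4$, then it gives $w=2$ or $w=4$, according as they lie in the same tetrad or not. In either case both values occur, which is impossible. So every $12$-subset of $Y$ is a dodecad, and hence $|Y|=12$ and $n=22$. A $10$-set lies in at most one dodecad, so $G_Y$ is transitive on the $66$ subsets of $Y$ of size $10$. But $|G_Y|$ divides $|\mg_{12}|/66=1440$, a contradiction.

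Suppose that $t=2$. By Lemma~\ref{design}, $n\geq8$ and Lemma~\ref{even} applies with $V=\Omega$. Case (6) has just been excluded, and we apply Lemma~\ref{design}(1) to the others.
\begin{itemize}
\item In case (1), the collinear triples in $Y$ form a $2$-design. This contradicts Lemma~\ref{linear}.
\item In case (2), $Y$ induces a regular two-graph, which is neither empty nor complete by Lemma~\ref{design}(2). But $|Y|$ is odd.
\item In case (3), the affine planes in $Y$ form a $2$-design. Every $e\neq0$ is the sum of a pair in $Y$, and this pair lies in $|Y\cap(Y+e)|/2-1$ of these planes. So $|Y\cap(Y+e)|$ is constant, and $2^d-1$ divides $(2^{d-1}+1)2^{d-1}$, which is false.
\item In case (4), $k=4$ and $Y$ contains both circles and other $4$-sets.
\item In case (5), $Y$ contains ten blocks of $\mathcal E$ by \eqref{thirteen}. They cannot form a $2$-design, as $28$ does not divide $60$.
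\end{itemize}

Hence $t\geq3$. Recall that $G$ is $t$-homogeneous but not $k$-homogeneous, with $k>t$ and $n=2k+t$. By Theorem~\ref{list} and the case already excluded, $t=3$ and $\PSL_2(q)\leq G\leq\PGaL_2(q)$, where $q=2^e\geq16$. So $k=q/2-1$ and $|Y|=q/2+2$.

If $e$ is even, then the sublines over $\F_4$ form an invariant $3$-$(q+1,5,1)$ design. The $4$-subsets of $Y$ that lie in a subline form a $3$-design on $Y$. So all sublines with at least three points in $Y$ have the same number of points in $Y$. The derived design at a point of $Y$ now contradicts Lemma~\ref{linear}.

If $e$ is odd, then we apply Lemma~\ref{count} with $t=3$. A $2$-subgroup of $G$ fixes a point and is semiregular on the rest, and $|Y|\equiv2\pmod4$. So $4$ does not divide $|G_Y|$. Also $\gcd(q/2+1,|G|)$ divides $e$, and $\binom{|Y|}3$ is a multiple of $(q/2)(q/2+1)$. Lemma~\ref{count}(1) therefore gives
\[
c\geq\frac q4\cdot\frac{q/2+1}{\gcd(q/2+1,e)}\geq136.
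\]
On the other hand, $|Y^G|\leq eq(q^2-1)\leq\binom{k+10}{k+3}$ for $q\geq32$. So Lemma~\ref{count}(2) gives $c\leq\binom{10}3=120$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{CT}]
Let $C$ be a neighbour-transitive code with $\delta\geq2$ for which $C_2$ is empty or an orbit. If $C$ is a star, then by Lemma~\ref{stars} it is the star on a point or is as in line 1 or 2. Otherwise Theorem~\ref{nonodd} and Lemma~\ref{reduce} give $n=2k+1$, so Hypothesis~\ref{hyp} holds. By Lemmas~\ref{imp}, \ref{twohom}, \ref{odddeg} and~\ref{evendeg}, $C$ is the Fano plane, $S(4,5,11)$, or as in one of lines 3--11. Conversely, Lemmas~\ref{stars}, \ref{impex} and~\ref{primex} determine which of these codes are $2$-neighbour-transitive and which are completely transitive.
\end{proof}

\end{document}
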